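\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\varDelta}
\newcommand{\un}{\underline n}
\newcommand{\uX}{\underline X}
\newcommand{\tX}{\widetilde X}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf\Large Entrance Laws of Reflected L\'evy Excursions\\ beyond Regular Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
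\maketitle

\begin{abstract}
Let $\un_t$ be the entrance law of the excursions of a L\'evy process $X$ with negative mean $-\beta$ above its running infimum, and let $V$ be the ascending renewal function. Under a weighted local subexponentiality condition on the L\'evy measure $\nu$, we prove that, as $t\to\infty$,
$$
\un_t\big((x,x+\delta]\big)\sim\frac1t\int_x^{x+\delta}V(u)\,\bP(X_t\in du),
$$
uniformly in $x\ge0$ and $\delta\in[\delta_0,\infty]$. The same is done for the process killed below zero. The condition covers regularly varying and lognormal jumps, and Weibull jumps of every index in $(0,1)$. It does not ask $\nu$ to be insensitive to the fluctuations of $X$. For regularly varying jumps the right-hand side reduces to $\int_x^{x+\delta}V(u)\,\nu(\beta t+du)$, which is a theorem of Cui, Wu and Xu. When the variance is finite and the local masses of $\nu$ are asymptotically monotone, we find a necessary and sufficient condition for their formula. It fails for Weibull jumps of index at least $1/2$, and for these we compute the correct asymptotics.
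\end{abstract}

\section{Introduction and main results}\label{Sec.1}

Let $X=\{X_t:t\ge0\}$ be a real-valued L\'evy process with Gaussian coefficient $\sigma\ge0$ and L\'evy measure $\nu$, and suppose that
\[
\bE[X_1^+]<\infty\quad\mbox{and}\quad \beta:=-\bE[X_1]\in(0,\infty].
\]
Its law when started from $y$ is $\bP_y$, and $\bP=\bP_0$. Put $\uX_t:=\inf_{s\le t}X_s$ and $\tau_0^-:=\inf\{t\ge0:X_t<0\}$. Let $\un$ be the It\^o measure of the excursions of $X-\uX$ away from zero, and write $\epsilon$ for a generic excursion and $\zeta$ for its lifetime. The \emph{entrance law} and the associated \emph{renewal function} are
\[
\un_t(dx):=\un(\epsilon_t\in dx,\,\zeta>t)\quad\mbox{and}\quad V(u):=\int_0^\infty\un_s([0,u])\,ds .
\]
We study the mass that $\un_t$ gives to the window $x+\D_\delta:=(x,x+\delta]$ when $t$ is large; here $x+\D_\infty=(x,\infty)$. An asymptotic relation is said to hold \emph{uniformly over windows} if, for every $\delta_0>0$, it holds as $t\to\infty$ uniformly in $x\ge0$ and $\delta\in[\delta_0,\infty]$.

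The starting point is the principal result of Cui, Wu and Xu \cite[Theorem~1.5]{CWX}. They assume that $\beta<\infty$, that $0$ is regular for $(0,\infty)$, and that for some $\alpha>1$ all the functions $x\mapsto\nu(x+\D_\delta)$, $0<\delta<\infty$, are regularly varying with index $-\alpha-1$. They prove that, uniformly over windows,
\begin{equation}\label{eq.CWX}
\un_t(x+\D_\delta)\sim\int_x^{x+\delta}V(u)\,\nu(\beta t+du).
\end{equation}
Our purpose is to find the form that this theorem takes for general heavy tails, and to determine when it reduces to \eqref{eq.CWX}.

The local results for negative drift and heavy tails that we know of all assume that the jump law is insensitive to shifts as large as the fluctuations of $X_t+\beta t$. Bounded windows were treated under regular variation by Bansaye and Vatutin \cite{BV} for random walks and by Xu \cite{Xu} for L\'evy processes. The sequels \cite{WXb,WXc} to \cite{CWX}, on lifetimes, heights and passage times, also assume regular variation. Denisov, Vatutin and Wachtel \cite{DVW} studied killed random walks with a subexponential density, a finite moment of order $\kappa\in(1,2]$ and insensitivity to shifts of order $x^{1/\kappa}$. The reason for such hypotheses is that they give the one-big-jump estimate
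\begin{equation}\label{eq.OBJ}
\bP(X_t\in x+\D_1)\sim t\,\nu(\beta t+x+\D_1)\quad\mbox{as $t\to\infty$, uniformly in $x\ge0$};
\end{equation}
see Denisov, Dieker and Shneer \cite{DDS} for random walks and Wu and Xu \cite{WXa} for L\'evy processes. They exclude, for instance, the jump density $e^{-x^\gamma}$ with $\gamma\ge1/2$.

More is known about the survival probability. Denisov and Shneer \cite{DS} showed that $\bP_y(\tau_0^->t)\sim\bE_y[\tau_0^-]\,\bP(X_t\ge0)/t$ under a subexponentiality hypothesis on $\bP(X_t\ge0)/t$, and applied this to Weibull tails. We follow their idea of using the law of $X_t$, and not $\nu$, as the reference measure. A local comparison of the same form is known for centred random walks; see Caravenna \cite{Car}.

\subsection{Main results}

As in \cite{CWX}, we assume throughout that
\begin{center}
\bf $0$ is regular for $(0,\infty)$.
\end{center}
Then $V$ is the renewal function of the ascending ladder height process. Write $\D:=\D_1$ and $f(x):=\nu(x+\D)$. An integral $\int_a^{c}$ is taken over $(a,c]$ and is zero if $c\le a$.

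\begin{condition}\label{Cond}
The function $f$ is eventually positive, and the following hold.
\begin{enumerate}
\item[\rm(1)] $\nu(x+\D_\delta)\sim\delta f(x)$ as $x\to\infty$, for every $\delta\in(0,\infty)$.
\item[\rm(2)] $\sup_{y\ge x}f(y)=O(f(x))$ as $x\to\infty$.
\item[\rm(3)] $\displaystyle\lim_{K\to\infty}\limsup_{x\to\infty}\frac1{f(x)}\int_K^{x/2}y\,f(x-y)\,\nu(dy)=0$.
\end{enumerate}
\end{condition}

\begin{remark}\label{Rem}
Part (3) is the usual tail criterion for local subexponentiality, applied to the size-biased measure $y\,\nu(dy)$. Suppose that (1) and (2) hold. By splitting the integral into unit intervals, one may replace $\nu(dy)$ by $f(y)\,dy$ in (3). Hence each of the following implies (3).
\begin{enumerate}
\item[(a)] $f(x/2)=O(f(x))$. Indeed, then $f(x-y)\le Cf(x)$ for $y\le x/2$, and $\int_1^\infty y\,\nu(dy)<\infty$.
\item[(b)] $x^\alpha f(x)$ is, up to a constant, a subexponential density for some $\alpha\ge1$.
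\item[(c)] $f\sim e^{-g}$, where $g$ is eventually concave and $C^1$, and $\int^\infty y\,e^{yg'(y)-g(y)}dy<\infty$. Indeed, $g(x)-g(x-y)\le yg'(y)$ for large $y\le x/2$. This is a weighted form of Pitman's criterion \cite{Pit}.
\end{enumerate}
By (a) and (b), Condition~\ref{Cond} is weaker than the assumptions on $\nu$ in \cite{CWX} and \cite{WXa}. By (c), it holds for lognormal densities, for Weibull densities of any index in $(0,1)$, and for $\exp\{-x/(\log x)^a\}$ with $a>0$. It puts no restriction on the negative jumps.
\end{remark}

The first theorem says that, on windows of any fixed length, $t\,\un_t$ is the law of $X_t$ weighted by $V$.

\begin{theorem}\label{Thm.Main}
Under Condition~\ref{Cond}, uniformly over windows,
\begin{equation}\label{eq.Main}
\un_t(x+\D_\delta)\sim\frac1t\int_x^{x+\delta}V(u)\,\bP(X_t\in du).
\end{equation}
\end{theorem}

The same argument applies to the killed process. Let $\widehat V(y):=\bE_y[\tau_0^-]/\un(\zeta)$, which is the renewal function of the descending ladder height process.

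\begin{theorem}\label{Thm.Killed}
Under Condition~\ref{Cond}, for each $y>0$ and uniformly over windows,
\[
\bP_y\big(X_t\in x+\D_\delta,\,\tau_0^->t\big)\sim\frac{\widehat V(y)}t\int_x^{x+\delta}V(u)\,\bP(X_t\in du)\sim\widehat V(y)\,\un_t(x+\D_\delta).
\]
\end{theorem}

The large-time results of \cite{CWX} are recovered through the next corollary, which also covers the boundary index $\alpha=1$.

\begin{corollary}\label{Cor.RV}
Let $\beta<\infty$. Under Condition~\ref{Cond}, relation \eqref{eq.CWX} holds uniformly over windows if and only if \eqref{eq.OBJ} holds. If Condition~\ref{Cond}(1) holds and $f$ is regularly varying, then the whole of Condition~\ref{Cond} and \eqref{eq.OBJ} are satisfied.
\end{corollary}

For processes with finite variance, the range of validity of \eqref{eq.CWX} can be read off from $\nu$. Condition~\ref{Cond} is not assumed in the next theorem. Its monotonicity hypothesis holds whenever $\nu$ has a density that is eventually positive and non-increasing.

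\begin{theorem}\label{Thm.Iff}
Suppose that $\bE[X_1^2]<\infty$ and that, for each $\delta\in(0,\infty)$, the function $x\mapsto\nu(x+\D_\delta)$ is asymptotically equivalent to a positive non-increasing function. Then \eqref{eq.CWX} holds uniformly over windows if and only if, as $x\to\infty$,
\begin{equation}\label{eq.Iff}
f(x+\sqrt x)\sim f(x)\quad\mbox{and}\quad x\int_{\sqrt x}^{x/2}f(x-y)\,\nu(dy)=o\big(f(x)\big).
\end{equation}
\end{theorem}

The first relation in \eqref{eq.Iff} is a local version of the square-root insensitivity known from queueing theory \cite{AKS,JM}. For related criteria concerning tails of sums, see \cite{Roz,DDS}. With finite variance, \eqref{eq.CWX} is therefore true for lognormal jumps and for Weibull jumps of index $\gamma<1/2$, and false for $\gamma\ge1/2$.

In the latter case \eqref{eq.Main} can still be evaluated. Suppose that, for every $\delta\in(0,\infty)$,
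\begin{equation}\label{eq.Weibull}
\nu(x+\D_\delta)\sim\delta e^{-g(x)},\qquad g(x)=ax^\gamma+a_1\log x+a_0,\quad a>0,\quad \tfrac12\le\gamma<1 .
\end{equation}
Let $m:=\lceil1/(1-\gamma)\rceil$ and assume $\bE[|X_1|^m]<\infty$. Put $\Psi(\lambda):=\sum_{j=1}^mc_j\lambda^j/j!$, where $c_j$ is the $j$th cumulant of $X_1$.

\begin{corollary}\label{Cor.Weibull}
In this setting, for all large $t$ and all $x\ge0$, the equation $w+t\Psi'(g'(w))=x$ has a unique solution $w\ge(\beta t+x)/2$. Put $\theta:=g'(w)$ and $I_t(x):=g(w)+t\big(\theta\Psi'(\theta)-\Psi(\theta)\big)$. Then, uniformly over windows,
\[
\un_t(x+\D_\delta)\sim\int_x^{x+\delta}V(u)\,e^{-I_t(u)}\,du .
\]
\end{corollary}

A Taylor expansion gives $I_t(x)=g(\beta t+x)-(c_2/2+o(1))\,t\,g'(\beta t+x)^2$. So on a fixed bounded window, the ratio of the two sides of \eqref{eq.CWX} tends to $\exp\{a^2c_2/(8\beta)\}$ if $\gamma=1/2$, and to infinity if $\gamma>1/2$.

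The proof of Theorem~\ref{Thm.Main} uses no asymptotic formula for $\bP(X_t\in x+\D)$. We compare this probability with itself, by merging the other large jumps of the path into the largest one. This shows that, given $X_t\in x+\D$, the path without its largest jump still drifts to $-\infty$, even when its law is far from that of $X$.

\smallskip
\noindent\textit{\textbf{Organization of this paper.}} Section~\ref{Sec.2} contains two convolution identities and some estimates for $\nu$. Theorems~\ref{Thm.Main} and~\ref{Thm.Killed} are proved in Section~\ref{Sec.3}. Theorem~\ref{Thm.Iff} and the two corollaries are proved in Section~\ref{Sec.4}.

\section{Preliminaries}\label{Sec.2}

We realize $X$ as the coordinate process on the space of c\`adl\`ag paths. Let $p_t$ be the law of $X_t$ under $\bP$, let $p_t^A$ be its restriction to $[-A,\infty)$, and put
\[
\pi_t(x):=p_t(x+\D),\qquad M_t:=\sup_{s\le t}\Delta X_s,\qquad \overline\nu(x):=\nu((x,\infty)),
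\]
where $\Delta X_s=X_s-X_{s-}$. The length of an interval $I$ is $|I|$. The letter $C$ denotes a finite positive constant that may change from line to line.

We use the multivariate Mecke formula \cite[Theorem~4.4]{LP} in the following form. Let $K>0$ and let $F\ge0$ be measurable. Let $\sum^{\ne}$ run over the $k$-tuples $\mathbf s=(s_1,\dots,s_k)$ of distinct times in $[0,t]$ at which $X$ jumps by more than $K$, and let $X^{\mathbf s}$ be the path with these $k$ jumps deleted. Then
\begin{equation}\label{eq.Mecke}
\bE\Big[\sum\nolimits^{\ne}F\big(\mathbf s,(\Delta X_{s_i})_{i\le k},X^{\mathbf s}\big)\Big]
=\int_{[0,t]^k}d\mathbf s\int_{(K,\infty)^k}\bE\big[F(\mathbf s,\mathbf y,X)\big]\,\nu^{\otimes k}(d\mathbf y).
\end{equation}

\subsection{Fluctuation theory}

The following facts are standard; see \cite[Chapters IV and VI]{Ber} and \cite[Section~2.1]{CWX}. By regularity and duality, $\bP(X_t=\uX_t)=0$ for $t>0$. Hence the excursions start from $0$, and $\{\tau_0^->t\}=\{\uX_t\ge0\}$ holds $\bP_y$-a.s. Under $\un$, the excursion is strong Markov with the transitions of $X$ killed on leaving $(0,\infty)$, and its jumps are compensated by $ds\,\nu(dy)$ up to time $\zeta$. Also $\un(\sup_s\epsilon_s>1)<\infty$. Since $X$ drifts to $-\infty$,
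\begin{equation}\label{eq.V}
0<V(u)\le V(\infty)=\un(\zeta)<\infty,\qquad u>0 .
\end{equation}
The compensation formula for excursions gives
\begin{equation}\label{eq.VV}
\int_0^\infty\bP\big(\uX_s\ge-y,\;X_s-\uX_s\le u\big)\,ds=\widehat V(y)V(u)<\infty,\qquad y>0,\ u\in[0,\infty].
\end{equation}

The next two identities are known; see \cite{AC,DR} and \cite{Xu}. Their use in local limit theorems follows \cite{VW,DR}. We include the short derivation because we need them for every $t$.

\begin{proposition}\label{Prop.Id}
For all $t,y>0$ and all Borel sets $B$,
\begin{align}
t\,\un_t(B)&=\int_0^t\un_s*p^0_{t-s}(B)\,ds,\label{eq.Id1}\\
t\,\bP(X_t\in B,\,\uX_t\ge-y)&=\int_0^t\bE\Big[p_{t-s}\big((B-X_s)\cap[-y-\uX_s,\infty)\big);\,\uX_s\ge-y\Big]\,ds.\label{eq.Id2}
\end{align}
\end{proposition}

\begin{proof}
Let $q>0$ and $a,\theta\ge0$. The Wiener--Hopf factorization and Fristedt's formula \cite[Section~VI.2]{Ber} state that, with a constant $c_0$ fixed by the normalization of local time,
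\begin{align*}
\int_0^\infty e^{-qt}\,\un\big(e^{-\theta\epsilon_t};\zeta>t\big)\,dt&=c_0\exp\Big\{\int_0^\infty\bE\big[e^{-qt-\theta X_t}-e^{-t};X_t\ge0\big]\frac{dt}t\Big\},\\
\int_0^\infty e^{-qt}\,\bE\big[e^{a\uX_t-\theta(X_t-\uX_t)}\big]\,dt&=\exp\Big\{\int_0^\infty\bE\big[e^{-qt-aX_t^--\theta X_t^+}-e^{-t}\big]\frac{dt}t\Big\}.
\end{align*}
In either line, call $v(t)$ the function transformed on the left. Differentiation in $q$ gives $tv(t)=\int_0^tv(s)k(t-s)\,ds$ for a.e.\ $t$, where $k(t)$ is $\bE[e^{-\theta X_t};X_t\ge0]$ in the first line and $\bE[e^{-aX_t^--\theta X_t^+}]$ in the second. The function $v$ is right-continuous on $(0,\infty)$. The convolution is continuous, since $v$ is locally integrable and $k$ is bounded. So the equality holds for all $t>0$.

Inverting the spatial transform in the first case gives \eqref{eq.Id1}. In the second case it shows that $(-\uX_t,X_t-\uX_t)$ has the law of $(-\uX_s+\xi^-,X_s-\uX_s+\xi^+)$, where $s$ is uniform on $[0,t]$, the law of $\xi$ given $s$ is $p_{t-s}$, and $(s,\xi)$ is independent of $X$. This implies \eqref{eq.Id2}.
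\end{proof}

\subsection{Auxiliary lemmas}

Condition~\ref{Cond} is in force from here to the end of Section~\ref{Sec.3}. The functions $\delta\mapsto\nu(x+\D_\delta)/f(x)$ are monotone and have a continuous limit, so they converge locally uniformly. Taking differences, we see that $f(x+u)\sim f(x)$ locally uniformly in $u$, and that for every $A>0$,
\begin{equation}\label{eq.Flat}
\nu(x+I)/f(x)\to|I|\quad\mbox{as $x\to\infty$, uniformly over intervals $I\subset[-A,A]$.}
\end{equation}
Fix $x_0\ge1$ such that $f$ and $1/f$ are locally bounded on $[x_0,\infty)$, and redefine $f(x):=f(x_0)$ for $x<x_0$. For every $\eta>0$ there is a constant $C_\eta$ such that
\begin{equation}\label{eq.Potter}
f(x-u)\le C_\eta e^{\eta u^+}f(x)\quad\mbox{and}\quad e^{-\eta x^+}\le C_\eta f(x),\qquad x,u\in\R .
\end{equation}
The first bound follows from Condition~\ref{Cond}(2) if $u\le0$, and from iterating \eqref{eq.Flat} over unit steps if $u>0$. The second is the case $u=x$.

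We shall compare convolutions as follows. Let $\mu,\mu'$ be measures on $(a,\infty)$ with $\mu(a+j+\D)\le C_0\,\mu'(a+j+\D)$ for all integers $j\ge0$. Then, for any measure $p$ on $\R$,
\begin{equation}\label{eq.Cell}
\mu*p(x+\D)\le C_0\,\mu'*p(x-1+\D_3),
\end{equation}
because $x-y+\D\subset x-1-y'+\D_3$ whenever $|y-y'|<1$.

For $K\ge x_0+1$ define
\[
\rho_K:=\sup_{x\in\R}\frac1{f(x)}\int_K^{(x+1)/2}y\,f(x-y)\,\nu(dy).
\]
Only $x>2K-1$ contributes, and by \eqref{eq.Potter} we may replace $f(x-y)/f(x)$ by $Cf(x+1-y)/f(x+1)$. So Condition~\ref{Cond}(3) gives $\rho_K\to0$ as $K\to\infty$.

Put $b:=\beta/4$ if $\beta<\infty$, and $b:=1$ otherwise. We call $K\ge x_0+1$ \emph{admissible} if $\rho_K\le b/4$ and $\int_K^\infty y\,\nu(dy)\le b/2$. All large $K$ are admissible, and from now on $K$ denotes an admissible number. We split $X$ into the independent L\'evy processes
\[
Z_t:=\sum_{s\le t}\Delta X_s\one_{\{\Delta X_s>K\}}\quad\mbox{and}\quad Y_t:=X_t-Z_t .
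\]
The jumps of $Y$ are bounded above, so $\psi(\lambda):=\log\bE[e^{\lambda Y_1}]$ is finite for all $\lambda\ge0$ \cite[Theorem~25.17]{Sato}.

Let $\nu_0$ be the restriction of $\nu$ to $(K,\infty)$. For $k\ge1$, let $\nu_k$ be the image of the measure
\[
\one_{\{K<y_1,\dots,y_k\le w\}}\,\nu(dw)\prod_{i=1}^ky_i\,\nu(dy_i)
\]
under the map $(w,\mathbf y)\mapsto w+y_1+\dots+y_k$. The next bound is a weighted analogue of \cite[Lemma~2.4]{DDS}.

\begin{lemma}\label{Lem.Merge}
For all $k\ge0$ and $x\in\R$, we have $\nu_k(x+\D)\le\rho_K^kf(x)$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear, as $K\ge x_0+1$. If $y_k\le w$ and $w+y_1+\dots+y_k\le x+1$, then $y_k\le(x+1)/2$. So by induction,
\[
\nu_k(x+\D)\le\int_K^{(x+1)/2}y\,\nu_{k-1}(x-y+\D)\,\nu(dy)\le\rho_K^{k-1}\cdot\rho_Kf(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem.Short}
For every $T>0$ there is a constant $C_T$ such that, for $0<s\le T$,
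\[
\pi_s(x)\le C_Tf(x)\quad(x\in\R)\qquad\mbox{and}\qquad\un_s(x+\D)\le C_Tf(x)\quad(x\ge1).
\]
\end{lemma}

\begin{proof}
Fix $K$. Singling out a largest summand and using Lemma~\ref{Lem.Merge}, we get $\nu_0^{*k}(x+\D)\le k\nu_{k-1}(x+\D)\le k\rho_K^{k-1}f(x)$ for $k\ge1$. The law of $Z_s$ is at most $\sum_{k\ge0}s^k\nu_0^{*k}/k!$. Hence, by \eqref{eq.Potter} with $\eta=1$, for $0\le s\le T$ and $x\in\R$,
\begin{equation}\label{eq.Short}
\pi_s(x)+\nu_0*p_s(x+\D)\le\bP(Y_s>x)+C\,\bE[f(x-Y_s)]\le C\,\bE\big[e^{Y_s^+}\big]f(x)\le Cf(x).
\end{equation}
Now let $x\ge1$ and $\tau:=\inf\{r>0:\epsilon_r>1\}$. By the strong Markov property,
\[
\un_s(x+\D)\le\un\big(\pi_{s-\tau}(x-\epsilon_\tau);\,\tau\le s\big).
\]
If $\Delta\epsilon_\tau\le K$, then $\epsilon_\tau\le K+1$, so this case contributes at most $Cf(x)\,\un(\tau<\infty)$. By the compensation formula and \eqref{eq.Short}, the case $\Delta\epsilon_\tau>K$ contributes at most
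\[
\int_0^sdr\int_{[0,1]}\nu_0*p_{s-r}(x-v+\D)\,\un_r(dv)\le CV(1)f(x).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{Thm.Main} and~\ref{Thm.Killed}}\label{Sec.3}

We show that only bounded $s$, and bounded positions at time $s$, matter in \eqref{eq.Id1} and \eqref{eq.Id2}. This rests on two lemmas about the unconstrained process, which are proved in Section~\ref{Sec.31}. The first says that $p_t$ is locally flat in space and time. The second says that a path ending in $x+\D$ seldom splits into two long pieces that both avoid the negative drift.

\begin{lemma}\label{Lem.Ratio}
Let $A>0$.
\begin{enumerate}
\item[\rm(i)] There is $t_0>0$ such that $\inf\{\pi_t(x)/f(x):t_0\le t\le T,\ x\ge-A\}>0$ for every $T\ge t_0$.
\item[\rm(ii)] If $\mu$ is a measure with $\mu(y+\D)\le C_0f(y)$ for $y\ge1$, then for all $K$, $t>0$ and $x\in\R$,
\[
\int_K^\infty\pi_t(x-y)\,\mu(dy)\le C_0\,(t^{-1}+\rho_K)\,p_t(x-1+\D_3).
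\]
\item[\rm(iii)] As $t\to\infty$, we have $p_{t-s}(x+I)/\pi_t(x)\to|I|$, uniformly in $x\ge-A$, $s\in[0,A]$ and intervals $I\subset[-A,A]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{Lem.Key}
For every $A>0$,
\[
\lim_{T\to\infty}\limsup_{t\to\infty}\sup_{x\ge-A}\frac1{\pi_t(x)}\int_T^tp_s^A*p_{t-s}^A(x+\D)\,\frac{ds}s=0 .
\]
\end{lemma}

The next proposition lets us treat both theorems at once. Its proof follows the pattern of Kesten's bound for subexponential distributions.

\begin{proposition}\label{Prop.Rest}
Let $A\ge0$, and let $\{m_s:s>0\}$ be a measurable family of finite measures on $[-A,\infty)$ such that:
\begin{enumerate}
\item[\rm(a)] $s\mapsto m_s(\R)$ is non-increasing and integrable on $(0,\infty)$;
\item[\rm(b)] for each $T>0$ there is $C_T$ with $m_s(x+\D)\le C_Tf(x)$ for $s\le T$ and $x\ge1$;
\item[\rm(c)] $t\,m_t\le\int_0^tm_s*p^A_{t-s}\,ds$ for every $t>0$.
\end{enumerate}
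Then
\[
\lim_{T\to\infty}\limsup_{K\to\infty}\limsup_{t\to\infty}\sup_{x\ge-A-1}\frac1{\pi_t(x)}\int_0^tds\int\one_{\{s>T\text{ or }y>K\}}\,p^A_{t-s}(x-y+\D)\,m_s(dy)=0 .
\]
\end{proposition}

\begin{proof}
Put $r(t):=\sup_{x\ge-A-1}t\,m_t(x+\D)/\pi_t(x)$. By (a), (b) and Lemma~\ref{Lem.Ratio}(i), $r$ is locally bounded on some half-line $[t_0,\infty)$. Let $T\ge t_0$. We split $\int_0^tm_s*p^A_{t-s}(x+\D)\,ds$ into three parts. All the estimates are uniform in $x\ge-A-1$, and $o(1)$ refers to $t\to\infty$.

By Lemma~\ref{Lem.Ratio}(iii), the part with $s\le T$ and $y\le K$ is at most $(1+o(1))\,\pi_t(x)\int_0^\infty m_s(\R)\,ds$. By (b) and Lemma~\ref{Lem.Ratio}(ii) and (iii), the part with $s\le T$ and $y>K$ is at most
\begin{equation}\label{eq.Early}
TC_T\big(3\rho_K+o(1)\big)\pi_t(x).
\end{equation}
For $s>T$, we apply \eqref{eq.Cell} with $a=-A-1$ and get
\[
m_s*p^A_{t-s}(x+\D)\le\frac{r(s)}s\,p_s^{A+2}*p_{t-s}^{A+2}(x-1+\D_3).
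\]
By Lemmas~\ref{Lem.Key} and~\ref{Lem.Ratio}(iii), the part with $s>T$ is therefore at most
\begin{equation}\label{eq.Late}
\vartheta(T,t)\,\pi_t(x)\sup_{T\le s\le t}r(s),\qquad\mbox{where }\lim_{T\to\infty}\limsup_{t\to\infty}\vartheta(T,t)=0 .
\end{equation}

Choose $T_1\ge t_0$ with $\limsup_t\vartheta(T_1,t)<1/2$. By (c) and the three estimates, there are $C$ and $t_1\ge T_1$ such that $r(t)\le C+\frac12\sup_{[T_1,t]}r$ for $t\ge t_1$. Since $r$ is locally bounded, it follows that $\sup_{[T_1,\infty)}r\le\max\{2C,\sup_{[T_1,t_1]}r\}<\infty$. The claim now follows from \eqref{eq.Early} and \eqref{eq.Late}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm.Main}}]
The measures $m_s=\un_s$ satisfy the hypotheses of Proposition~\ref{Prop.Rest} with $A=0$, by \eqref{eq.V}, Lemma~\ref{Lem.Short} and \eqref{eq.Id1}. Let $x\ge0$ and $\delta\in(0,1]$. By \eqref{eq.Id1},
\[
t\,\un_t(x+\D_\delta)=\int_0^tds\int p_{t-s}\big((x-y+\D_\delta)\cap[0,\infty)\big)\,\un_s(dy).
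\]
For $s\le T$ and $y\le K$, Lemma~\ref{Lem.Ratio}(iii) shows that the integrand equals
$\pi_t(x)\big(\int_x^{x+\delta}\one_{\{y\le u\}}du+o(1)\big)$, uniformly in $x,\delta,s,y$. Proposition~\ref{Prop.Rest} bounds the rest of the integral. The measure $\un_s(dy)\,ds$ is finite, so on letting $t$, $K$ and $T$ tend to infinity in this order we obtain
\begin{equation}\label{eq.Local}
\sup_{x\ge0}\sup_{\delta\in(0,1]}\bigg|\frac{t\,\un_t(x+\D_\delta)}{\pi_t(x)}-\int_x^{x+\delta}V(u)\,du\bigg|\to0 .
\end{equation}
By Fubini's theorem and Lemma~\ref{Lem.Ratio}(iii), with the same uniformity,
\begin{equation}\label{eq.Smooth}
\int_x^{x+\delta}V(u)\,p_t(du)=\int_{[0,\infty)}p_t\big((x+\D_\delta)\cap[y,\infty)\big)\,V(dy)=\pi_t(x)\Big(\int_x^{x+\delta}V(u)\,du+o(1)\Big).
\end{equation}
We may assume $\delta_0\le1/2$. For $\delta\ge\delta_0$ we have $\int_x^{x+\delta}V(u)\,du\ge\int_0^{\delta_0}V(u)\,du>0$, so \eqref{eq.Main} holds uniformly in $x\ge0$ and $\delta\in[\delta_0,1]$. Any longer window is a finite or countable disjoint union of windows with lengths in $[\delta_0,1]$. Both sides of \eqref{eq.Main} are additive over such unions, and the theorem follows.
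\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm.Killed}}]
Take $m_s(B):=\bP(X_s\in B,\,\uX_s\ge-y)$ and $A=y$. The hypotheses of Proposition~\ref{Prop.Rest} follow from \eqref{eq.VV}, Lemma~\ref{Lem.Short} and \eqref{eq.Id2}. The probability to be estimated is $m_t(B)$ with $B=x-y+\D_\delta$. Let $\delta\le1$. For $s\le T$, on the event $\{\uX_s\ge-y,\,X_s\le K\}$, Lemma~\ref{Lem.Ratio}(iii) gives uniformly
\[
p_{t-s}\big((B-X_s)\cap[-y-\uX_s,\infty)\big)=\pi_t(x)\Big(\int_x^{x+\delta}\one_{\{X_s-\uX_s\le u\}}\,du+o(1)\Big).
\]
Since $\pi_t(x-y)\sim\pi_t(x)$, Proposition~\ref{Prop.Rest} bounds the rest of the integral in \eqref{eq.Id2}. Using \eqref{eq.VV}, we obtain
\[
\sup_{x\ge0}\sup_{\delta\in(0,1]}\bigg|\frac{t\,m_t(x-y+\D_\delta)}{\pi_t(x)}-\widehat V(y)\int_x^{x+\delta}V(u)\,du\bigg|\to0 .
\]
We conclude by \eqref{eq.Smooth} and additivity, as before.
\end{proof}

\subsection{Proofs of Lemmas~\ref{Lem.Ratio} and~\ref{Lem.Key}}\label{Sec.31}

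We study the path that remains when the largest jump is removed. For random walks in the big-jump domain, Armend\'ariz and Loulakis \cite{AL} showed that this remainder is close in law to an unconditioned walk. That is not available here, and we use upper bounds instead.

At most one jump in $[0,t]$ is strictly larger than all the others. So \eqref{eq.Mecke}, with $k=1$ and threshold $x_0$, gives
\begin{equation}\label{eq.Lower}
\pi_t(x)\ge t\,\bE\big[f(x-X_t);\,x-X_t\ge M_t\vee x_0\big],\qquad t>0,\ x\in\R .
\end{equation}
Define a measure on paths by
\[
\bQ_{t,x}(\Gamma):=t\int_K^\infty\bP\big(\Gamma,\ X_t+w\in x+\D,\ M_t\le w\big)\,\nu(dw),
\]
and write $\bQ_{t,x}[\,\cdot\,]$ for integrals against it. Integrating first over $w$ gives
\begin{equation}\label{eq.Q0}
\bQ_{t,x}(\Gamma)\le t\,\bE\big[f(x-X_t);\,\Gamma,\ x+1-X_t\ge M_t\vee K\big].
\end{equation}
On $\{M_t>K\}$, let $J$ be the time of the first jump of size $M_t$, and let $X^\circ$ be the path with this jump deleted. By \eqref{eq.Mecke}, for any interval $I\subset[0,t]$,
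\begin{equation}\label{eq.Upper}
\bP\big(M_t>K,\ J\in I,\ X^\circ\in\Gamma,\ X_t\in x+\D\big)\le\frac{|I|}t\,\bQ_{t,x}(\Gamma).
\end{equation}
The next two propositions control $Z$ and $Y$ under $\bQ_{t,x}$.

\begin{proposition}\label{Prop.Large}
For all $t>0$ and $x\in\R$,
\[
\bQ_{t,x}[Z_t]\le t\rho_K\,\pi_t(x)\quad\mbox{and}\quad\int_0^t\bQ_{t,x}(Z_s>bs)\,\frac{ds}s\le\frac{8\rho_K}b\,\pi_t(x).
\]
\end{proposition}

\begin{proof}
For $k\ge1$, define a measure on $(K,\infty)^k$ by
\[
\mu_k(d\mathbf y):=\nu^{\otimes k}(d\mathbf y)\cdot t\int\one_{\{w\ge\max_iy_i\}}\,\bP\Big(X_t+w+\sum_iy_i\in x+\D,\ M_t\le w\Big)\,\nu(dw).
\]
For $s\le t$, let $\sum^{\ne}_{k,s}$ run over the $k$-tuples of distinct jump times of $Z$ in $[0,s]$. By \eqref{eq.Mecke}, for measurable $\varphi\ge0$,
\begin{equation}\label{eq.Fact}
\bQ_{t,x}\Big[\sum\nolimits^{\ne}_{k,s}\varphi(\Delta X_{s_1},\dots,\Delta X_{s_k})\Big]=s^k\int\varphi\,d\mu_k .
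\end{equation}
On the event in the definition of $\mu_k$ we have $x-X_t\ge w+y_1-1\ge w\ge M_t\vee x_0$. Therefore Lemma~\ref{Lem.Merge} and \eqref{eq.Lower} yield
\begin{equation}\label{eq.Merge}
\int y_1\cdots y_k\,\mu_k(d\mathbf y)\le t\,\bE\big[\nu_k(x-X_t+\D);\,x-X_t\ge M_t\vee x_0\big]\le\rho_K^k\,\pi_t(x).
\end{equation}
The first claim is the case $k=1$ of \eqref{eq.Fact} and \eqref{eq.Merge}.

Suppose that $Z_s>bs$. Let $s_1$ be the time of a largest jump in $[0,s]$, let $y$ be its size, and put $k:=\lceil bs/(2y)\rceil$. Then $s\le2ky/b$ and $(k-1)y<bs/2$. So after the removal of at most $k-1$ jumps, the remaining jumps of $Z$ in $[0,s]$ still add up to more than $bs/2$. Summing successively over $s_k,\dots,s_2$, with all times distinct, we get $\sum\prod_{i=2}^k\Delta X_{s_i}\ge(bs/2)^{k-1}$. This proves the pathwise inequality
\[
\one_{\{Z_s>bs\}}\le\sum_{k\ge1}\Big(\frac2{bs}\Big)^{k-1}\sum\nolimits^{\ne}_{k,s}\one_{\{s\le2k\Delta X_{s_1}/b\}}\prod_{i=2}^k\Delta X_{s_i}.
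\]
By \eqref{eq.Fact},
\[
\frac{\bQ_{t,x}(Z_s>bs)}s\le\sum_{k\ge1}\Big(\frac2b\Big)^{k-1}\int\one_{\{s\le2ky_1/b\}}\,y_2\cdots y_k\,\mu_k(d\mathbf y).
\]
The measures $\mu_k$ do not depend on $s$. Integrating in $s$ and using \eqref{eq.Merge}, we get the bound $\pi_t(x)\sum_{k\ge1}k(2\rho_K/b)^k$. The sum is at most $8\rho_K/b$, because $2\rho_K/b\le1/2$.
\end{proof}

Let $G_t:=\{Z_t\le bt,\ Y_t\le-3bt\}$. Since $\bE[Z_1]\le b/2$ and $\bE[Y_1]\le-\beta<-3b$, the law of large numbers gives $\bP(G_t)\to1$. If $bt\ge K$ and $x\ge-bt$, then
\begin{equation}\label{eq.G}
x-X_t\ge x+2bt\ge bt\ge M_t\vee K\quad\mbox{on }G_t .
\end{equation}

\begin{proposition}\label{Prop.Small}
There are constants $c,C,s_0>0$, depending on $K$, such that
\begin{align}
\bQ_{t,x}(Y_s>-3bs)&\le Ce^{-cs}\pi_t(x),\qquad s_0\le s\le t,\ x\in\R,\label{eq.Small1}\\
\bP(M_t\le K,\,X_t>x)&\le Ce^{-ct}\pi_t(x),\qquad t\ge s_0,\ x\ge-bt.\label{eq.Small2}
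\end{align}
\end{proposition}

\begin{proof}
As $\lambda\downarrow0$, we have $\psi(\lambda)\to0$ and $\psi(\lambda)/\lambda\to\bE[Y_1]\in[-\infty,-3b)$. Choose $\lambda,c>0$ with $\psi(\lambda)+3b\lambda=-2c$, and then $\eta\in(0,\lambda)$ with $\psi(\eta)\ge-c$. Put $a_s:=-3bs-1$. Then $\bE[e^{\lambda(Y_s-a_s)}]=e^{\lambda-2cs}$ and $\bE[e^{\eta(Y_s-a_s)}]\ge e^{-cs}$. Hence, for large $s$,
\begin{equation}\label{eq.Tilt}
\bE\big[e^{\eta(Y_s-a_s)};Y_s>a_s\big]\le e^{\lambda-2cs}\quad\mbox{and}\quad\bE\big[e^{\eta(Y_s-a_s)};Y_s\le a_s\big]\ge\tfrac12e^{-cs}.
\end{equation}

Put $R:=x-X_t+Y_s-a_s$ and $H:=t\,\bE[f(R);R\ge M_t\vee K]$. The pair $(R,M_t\vee K)$ is a function of $Z$ and $Y_t-Y_s$, so it is independent of $Y_s$. If $Y_s>-3bs=a_s+1$, then $R\ge x+1-X_t$, and $f(x-X_t)\le C_\eta e^{\eta(Y_s-a_s)}f(R)$ by \eqref{eq.Potter}. Thus \eqref{eq.Q0} and \eqref{eq.Tilt} give
\[
\bQ_{t,x}(Y_s>-3bs)\le C_\eta e^{\lambda-2cs}H .
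\]
If $Y_s\le a_s$, then $x-X_t\ge R$ and $f(x-X_t)\ge C_\eta^{-1}e^{\eta(Y_s-a_s)}f(R)$. Thus \eqref{eq.Lower} and \eqref{eq.Tilt} give $\pi_t(x)\ge(2C_\eta)^{-1}e^{-cs}H$. This proves \eqref{eq.Small1}.

Now let $t$ be large and $x\ge-bt$. The left side of \eqref{eq.Small2} is at most $\bP(Y_t>x)\le e^{\lambda-2ct}e^{-\lambda(x-a_t)}$. Restrict \eqref{eq.Lower} to the event $\{Z_t\le bt,\,Y_t\le a_t\}\subset G_t$. On this event $f(x-X_t)\ge C_\eta^{-1}e^{-\eta(x-Y_t)}$, by \eqref{eq.G} and \eqref{eq.Potter}. Also $\bP(Z_t\le bt)\ge1/2$ by Markov's inequality. So \eqref{eq.Tilt} gives $\pi_t(x)\ge t(4C_\eta)^{-1}e^{-ct}e^{-\eta(x-a_t)}$. Since $x>a_t$ and $\eta<\lambda$, we get \eqref{eq.Small2}.
\end{proof}

\begin{proposition}\label{Prop.Rep}
For each $K$, as $t\to\infty$, uniformly in $x\ge-bt$ and $\delta\in(0,1]$,
\begin{equation}\label{eq.Rep}
0\le p_t(x+\D_\delta)-t\,\bE\big[\nu(x-X_t+\D_\delta);G_t\big]\le\big(\rho_K/b+o(1)\big)\pi_t(x).
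\end{equation}
In particular, $\phi_t(x):=t\,\bE[f(x-X_t);G_t]$ satisfies
\begin{equation}\label{eq.Phi}
\big(1-\rho_K/b-o(1)\big)\pi_t(x)\le\phi_t(x)\le\pi_t(x).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq.G}, a jump that is added to a path in $G_t$ and brings its endpoint into $x+\D_\delta$ is strictly larger than $K$ and than every other jump. So by \eqref{eq.Mecke}, the subtracted term in \eqref{eq.Rep} equals $\bP(M_t>K,\,X^\circ\in G_t,\,X_t\in x+\D_\delta)$. The difference is therefore non-negative, and by \eqref{eq.Upper} it is at most
\[
\bP(M_t\le K,\,X_t>x)+\bQ_{t,x}(Y_t>-3bt)+\bQ_{t,x}[Z_t]/(bt).
\]
It remains to apply Propositions~\ref{Prop.Large} and~\ref{Prop.Small}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{Lem.Ratio}}]
(i) We have $X_t<0$ on $G_t$. So \eqref{eq.Phi} and \eqref{eq.Potter} give $\pi_t(x)\ge C^{-1}tf(x)\bE[e^{X_t};G_t]$ for all large $t$ and all $x\ge-A$. The claim follows, since $\bP(G_t)\ge1/2$ for large $t$ and $\{X_t:t\le T\}$ is tight.

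(ii) Let $N_t$ be the number of jumps of $Z$ in $[0,t]$. Since $K\ge1$, we have $N_t\le1+Z_t(X^\circ)$ on $\{M_t>K\}$. By \eqref{eq.Mecke}, \eqref{eq.Upper} and Proposition~\ref{Prop.Large},
\[
t\int_K^\infty\pi_t(x-y)\,\nu(dy)=\bE[N_t;X_t\in x+\D]\le\pi_t(x)+\bQ_{t,x}[Z_t]\le(1+t\rho_K)\pi_t(x).
\]
Add these inequalities at $x-1$, $x$ and $x+1$, and apply \eqref{eq.Cell} with $a=K$ and $\mu'=\nu_0$.

(iii) First let $s=0$. Take $x\ge-A$, $|y|\le A$ and $\delta\le1$. On $G_t$ we have $x-X_t\ge bt$, so \eqref{eq.Flat} gives, uniformly,
\[
t\,\bE\big[\nu(x+y-X_t+\D_\delta);G_t\big]=(\delta+o(1))\,\phi_t(x).
\]
In particular $\pi_t(x+y)\le2\phi_t(x+y)\le3\pi_t(x)$ for large $t$. By \eqref{eq.Rep} at $x+y$ and \eqref{eq.Phi} at $x$,
\[
\big|p_t(x+y+\D_\delta)/\pi_t(x)-\delta\big|\le4\rho_K/b+o(1).
\]
The left side does not depend on $K$, so it tends to $0$ uniformly. Since $A$ is arbitrary, additivity and monotonicity extend this to all intervals $I$ in a bounded set.

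It remains to prove that $\pi_{t+s}(x)\sim\pi_t(x)$ uniformly in $s\le A$ and $x\ge-A$. By \eqref{eq.Phi} with one fixed $K$, and by \eqref{eq.Potter}, there is a constant $C$ with $\pi_t(x+y)\le C\pi_t(x)$ for all $y\ge0$, $x\ge-A$ and large $t$. Now let $K$ be arbitrary and write
\[
\frac{\pi_{t+s}(x)}{\pi_t(x)}=\int\frac{\pi_t(x-y)}{\pi_t(x)}\,p_s(dy).
\]
The range $|y|\le K$ contributes $\bP(|X_s|\le K)+o(1)$. The range $y<-K$ contributes at most $C\,\bP(X_s<-K)$. By (ii) and Lemma~\ref{Lem.Short}, the range $y>K$ contributes at most $3C_A\rho_K+o(1)$. Let $t\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{Lem.Key}}]
We have
\[
p_s^A*p_{t-s}^A(x+\D)=\bP\big(X_s\ge-A,\ X_t-X_s\ge-A,\ X_t\in x+\D\big).
\]
On $\{M_t>K\}$, either $J>s$ and $X_s^\circ=X_s$, or $J\le s$ and $X_t^\circ-X_s^\circ=X_t-X_s$. Put $q(s):=\bQ_{t,x}(X_s\ge-A)/\pi_t(x)$. The vectors $(X_t-X_s,X_t,M_t)$ and $(X_{t-s},X_t,M_t)$ have the same law under $\bP$, so $\bQ_{t,x}(X_t-X_s\ge-A)=q(t-s)\pi_t(x)$. By \eqref{eq.Small2} and \eqref{eq.Upper}, for large $t$ and all $x\ge-A$,
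\begin{equation}\label{eq.Split}
\frac{p_s^A*p_{t-s}^A(x+\D)}{\pi_t(x)}\le Ce^{-ct}+q(s)+\frac st\,q(t-s).
\end{equation}
If $2bs>A$, then $\{X_s\ge-A\}\subset G_s^c$. Hence, for large $T$, Propositions~\ref{Prop.Large} and~\ref{Prop.Small} give
\[
\int_T^tq(s)\,\frac{ds}s\le\frac{8\rho_K}b+Ce^{-cT}.
\]
By \eqref{eq.Q0}, \eqref{eq.Potter} and \eqref{eq.Lower}, the total mass of $\bQ_{t,x}$ is at most $C\pi_t(x+1)$. So $q\le C$ for large $t$, by Lemma~\ref{Lem.Ratio}(iii), and
\[
\frac1t\int_0^tq(s)\,ds\le\frac{CT}t+\int_T^tq(s)\,\frac{ds}s .
\]
Consequently, the integral of \eqref{eq.Split} against $ds/s$ over $(T,t]$ is at most
\[
Ce^{-ct}\log t+CT/t+16\rho_K/b+Ce^{-cT}.
\]
Let $t$, $T$ and $K$ tend to infinity in this order.
\end{proof}

\section{Proofs of Theorem~\ref{Thm.Iff} and Corollaries~\ref{Cor.RV}, \ref{Cor.Weibull}}\label{Sec.4}

In this section $\beta<\infty$, so $b=\beta/4$. We write
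\[
z:=\beta t+x\quad\mbox{and}\quad\tX_s:=X_s+\beta s .
\]
For $x\ge0$, relation \eqref{eq.G} gives $x-X_t\ge z/2$ on $G_t$. In view of \eqref{eq.Local}, the explicit formulas reduce to evaluating $\pi_t(x)$.

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor.RV}}]
Arguing as in \eqref{eq.Smooth} and using \eqref{eq.Flat}, we have uniformly in $x\ge0$ and $\delta\le1$,
\[
\int_x^{x+\delta}V(u)\,\nu(\beta t+du)=f(z)\Big(\int_x^{x+\delta}V(u)\,du+o(1)\Big).
\]
Comparison with \eqref{eq.Local} and additivity over windows prove the equivalence.

Suppose that $f$ is regularly varying. Its index is at most $-2$, because $\bE[X_1^+]<\infty$. So Condition~\ref{Cond}(2) holds, and (3) follows from Remark~\ref{Rem}(a). The ratio $f(x-X_t)/f(z)=f(z-\tX_t)/f(z)$ is bounded on $G_t$. By the law of large numbers it tends to $1$ in probability, uniformly in $x\ge0$. Hence $\phi_t(x)\sim tf(z)$ for each $K$, and \eqref{eq.OBJ} follows from \eqref{eq.Phi} as $K\to\infty$.
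\end{proof}

For lighter tails we first remove the jumps of intermediate size. Let $X^h$ be the L\'evy process obtained from $X$ by deleting all jumps larger than $h$. For $\lambda\ge0$,
\begin{equation}\label{eq.Psih}
\psi_h(\lambda):=\log\bE\big[e^{\lambda X^h_1}\big]=-\beta\lambda+\frac{\sigma^2\lambda^2}2+\int_{-\infty}^h(e^{\lambda y}-1-\lambda y)\,\nu(dy)-\lambda\int_h^\infty y\,\nu(dy).
\end{equation}

\begin{lemma}\label{Lem.Trunc}
Assume Condition~\ref{Cond}. Let $h=h(z)\le z/2$ be such that, as $z\to\infty$,
\begin{equation}\label{eq.Trunc}
h\to\infty,\qquad z\,\overline\nu(h)\to0,\qquad\sup_{v\ge z/2}\frac z{f(v)}\int_h^{v/2}f(v-y)\,\nu(dy)\to0 .
\end{equation}
Then $\pi_t(x)\sim t\,\bE[f(x-X^h_t);\,x-X_t^h\ge z/2]$ as $t\to\infty$, uniformly in $x\ge0$.
\end{lemma}

\begin{proof}
Put $E:=t\,\bE[f(x-X_t);\,M_t\le h,\ x-X_t\ge z/2]$. This differs from the expression in the lemma by the factor $e^{-t\overline\nu(h)}\to1$. By \eqref{eq.Lower}, $E\le\pi_t(x)$ for large $t$.

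Fix $K$ and let $t$ be so large that $h\ge K$. On $G_t$, every jump is at most $x-X_t$, and deleting a jump larger than $h$ leaves a path in $G_t$. So \eqref{eq.Mecke} and \eqref{eq.Trunc} give
\[
t\,\bE\big[f(x-X_t);G_t,\,M_t>h\big]\le t^2\,\bE\bigg[\int_h^{(x-X_t)/2}f(x-X_t-y)\,\nu(dy);\,G_t\bigg]=o\big(\phi_t(x)\big).
\]
Thus $(1-o(1))\phi_t(x)\le E$. We conclude by \eqref{eq.Phi} and by letting $K\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm.Iff}}]
\textbf{Part I: sufficiency.} Assume \eqref{eq.Iff}. By monotonicity and iteration,
\begin{equation}\label{eq.Ins}
f(x+u)\sim f(x)\quad\mbox{uniformly in $|u|\le L\sqrt x$, for every $L>0$.}
\end{equation}
We first check Condition~\ref{Cond}. For $\delta>0$ and an integer $n\ge1$, asymptotic monotonicity gives
\[
(1-o(1))\,\nu(x+\D_{n\delta})\le n\,\nu(x+\D_\delta)\le(1+o(1))\,\nu(x-n\delta+\D_{n\delta}).
\]
By \eqref{eq.Ins}, both outer terms lie between $(n\delta-1-o(1))f(x)$ and $(n\delta+1+o(1))f(x)$. Letting $n\to\infty$ proves (1). Part (2) is clear. Part (3) follows from \eqref{eq.Iff} and the bound, valid for large $x$,
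\[
\int_K^{x/2}yf(x-y)\,\nu(dy)\le2f(x)\int_K^\infty y\,\nu(dy)+x\int_{\sqrt x}^{x/2}f(x-y)\,\nu(dy).
\]

Take $h=\sqrt z$. Finite variance gives $z\overline\nu(h)\to0$. Uniformly in $v\ge z/2$,
\[
z\int_h^{v/2}f(v-y)\,\nu(dy)\le2z\overline\nu(h)f(v)+2v\int_{\sqrt v}^{v/2}f(v-y)\,\nu(dy)=o(f(v)).
\]
So Lemma~\ref{Lem.Trunc} gives $\pi_t(x)\sim t\,\bE[f(z-D);D\le z/2]$, where $D:=X_t^h+\beta t$. The variables $D/\sqrt z$ are tight, by Chebyshev's inequality and $\bP(D\ne\tX_t)\to0$. Hence $f(z-D)/f(z)\to1$ in probability. Iterating \eqref{eq.Ins} over steps of length $\sqrt z$ gives $f(z-D)/f(z)\le Ce^{D^+/\sqrt z}$ on $\{D\le z/2\}$. By \eqref{eq.Psih}, $\bE[e^{2D/\sqrt z}]\le e^{Ct/z}\le e^{C/\beta}$. The ratios are therefore uniformly integrable, and \eqref{eq.OBJ} follows. Corollary~\ref{Cor.RV} now gives \eqref{eq.CWX}.

\medskip
\textbf{Part II: necessity.} Let $f_0\sim f$ be positive and non-increasing. We use \eqref{eq.CWX} only for $\delta=1$, $t=z/(4\beta)$ and $x=3z/4$, with $z\to\infty$. It then reads
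\begin{equation}\label{eq.Nec0}
\un_t(x+\D)\sim V(\infty)f_0(z).
\end{equation}

\textbf{(i) A basic inequality.} For $T>0$ consider the measure
\[
\chi_T(ds,dv):=\one_{\{s\le T\}}\,\un\Big(\epsilon_s\in dv,\ \sup_{u\le s}\epsilon_u\le T,\ \zeta>s\Big)\,ds .
\]
Its total mass $|\chi_T|$ increases to $V(\infty)$ as $T\to\infty$. Keep only those excursions that first exceed the level $T$ by time $T$, and do so by a jump larger than $T$. The compensation formula gives
\[
\un_t(x+\D)\ge\int\chi_T(ds,dv)\int_T^\infty\bP\big(v+w+X_{t-s}\in x+\D,\ v+w+\uX_{t-s}>0\big)\,\nu(dw).
\]
Let $\Gamma_r:=\{X_r-\uX_r\le x,\ x-X_r\ge z/4\}$, and write $r=t-s$. For large $z$, on $\Gamma_r$, every $w\in x-v-X_r+\D$ satisfies $w>T$ and $v+w+\uX_r>0$. Moreover $z/4-T\le x-v-X_r\le z-\tX_r$ there. Hence
\[
\un_t(x+\D)\ge(1-o(1))\,|\chi_T|\inf_{t-\sqrt t\le r\le t}\bE\big[f_0(z-\tX_r);\Gamma_r\big].
\]
Since $T$ is arbitrary, \eqref{eq.Nec0} shows that there are times $r=r(z)\sim z/(4\beta)$ with
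\[
\bE\big[f_0(z-\tX_r);\Gamma_r\big]\le(1+o(1))f_0(z).
\]
For $L>0$ let $E_L:=\{\sup_{s\le r}|\tX_s|\le L\sqrt z,\ M_r\le\sqrt z\}$. By Doob's inequality and finite variance, $\bP(E_L^c)\le C/L^2+o(1)$. For large $z$, the event $\Gamma_r$ contains $E_L$. It also contains every path obtained from a path in $E_L$ by inserting in $[0,r]$ one jump with size in $(\sqrt z,z/2]$. These two sets of paths are disjoint, and the inserted jump is the only one above $\sqrt z$. So \eqref{eq.Mecke} gives
\begin{equation}\label{eq.Nec}
\bE\big[f_0(z-\tX_r);E_L\big]+r\int_{\sqrt z}^{z/2}\bE\big[f_0(z-y-\tX_r);E_L\big]\,\nu(dy)\le(1+o(1))f_0(z).
\end{equation}

\textbf{(ii) The first relation in \eqref{eq.Iff}.} Put $F_z(u):=f_0(z+u\sqrt z)/f_0(z)$. By the central limit theorem, $\tX_r/\sqrt z$ converges in law to a non-degenerate centred normal variable $N$. For large $L$, we thus have $\liminf_z\bP(E_L,\tX_r\ge\sqrt z)>0$, and \eqref{eq.Nec} shows that $F_z(-1)$ is bounded as $z\to\infty$. By iteration, $F_z(u)$ is bounded for each fixed $u$. By Helly's theorem, every sequence tending to infinity has a subsequence $z_n$ along which $F_{z_n}$ converges pointwise. The limit $F:\R\to[0,\infty)$ is non-increasing, and $F(0)=1$.

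Fix $u\in\R$ and $H>0$. Apply \eqref{eq.Nec} at $z_n':=z_n+u\sqrt{z_n}$, drop its second term, and divide by $f_0(z_n)$. This yields
\[
\bE\Big[F_{z_n}\big(u-\tX_{r(z_n')}/\sqrt{z_n}\big)\wedge H\Big]\le F_{z_n}(u)+CH/L^2+o(1),
\]
where $f_0$ is extended to a non-increasing function on $\R$. By monotonicity, $F_{z_n}(u_n)\to F(u_0)$ whenever $u_n$ tends to a continuity point $u_0$ of $F$. Since $N$ has a density, the left side tends to $\bE[F(u-N)\wedge H]$. Letting $L\to\infty$ and then $H\to\infty$, we obtain
\[
\bE[F(u-N)]\le F(u),\qquad u\in\R .
\]
Let $S$ be a random walk with steps distributed as $N$. Then $F(S_k)$ is a non-negative supermartingale, so it converges almost surely. As $S$ oscillates and $F$ is monotone, $F(-\infty)=F(+\infty)$. Hence $F\equiv1$. This holds for every subsequential limit, so $F_z(u)\to1$ for all $u$, which proves the first relation.

\textbf{(iii) The second relation in \eqref{eq.Iff}.} By (ii), the first term in \eqref{eq.Nec} equals $(\bP(E_L)+o(1))f_0(z)$. For large $L$ and $z$ we have $\bP(E_L,\tX_r\ge0)\ge1/4$, so by monotonicity the second term is at least $\frac r4\int_{\sqrt z}^{z/2}f_0(z-y)\,\nu(dy)$. Therefore
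\[
\limsup_{z\to\infty}\frac z{f_0(z)}\int_{\sqrt z}^{z/2}f_0(z-y)\,\nu(dy)\le\frac C{L^2}.
\]
Letting $L\to\infty$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor.Weibull}}]
We use the classical method of truncation and exponential tilting. All estimates are for $t\to\infty$ and are uniform in $x\ge0$. On $[z/2,\infty)$, the function $w\mapsto w+t\Psi'(g'(w))-x$ equals $w-z+O(z^\gamma)$ and has derivative $1+O(z^{\gamma-1})$. So it has a unique zero $w$. Moreover $w\sim z$ and $\theta\sim a\gamma z^{\gamma-1}$.

Condition~\ref{Cond} holds by Remark~\ref{Rem}(c). Take $h=z^{1-\gamma}$. For $h<y\le v/2$ we have $f(v-y)\le Ce^{yg'(y)}f(v)$. By \eqref{eq.Weibull}, $\int_h^\infty e^{yg'(y)}\nu(dy)$ decays faster than any power of $z$. So \eqref{eq.Trunc} holds.

By \eqref{eq.Psih},
\[
\psi_h(\lambda)-\Psi(\lambda)=\int_{-\infty}^h\Big(e^{\lambda y}-\sum_{j=0}^m\frac{(\lambda y)^j}{j!}\Big)\nu(dy)-\sum_{j=1}^m\frac{\lambda^j}{j!}\int_h^\infty y^j\,\nu(dy).
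\]
Fix $L\ge1$ and let $0\le\lambda\le(L+1)\theta$. Since $\lambda h$ is bounded, the first integrand is $O(|\theta y|^m\wedge|\theta y|^{m+1})$. By dominated convergence the first integral is $o(\theta^m)=o(1/z)$. The second term is also $o(1/z)$. Thus
\begin{equation}\label{eq.Cum}
t\psi_h(\lambda)=t\Psi(\lambda)+o(1)\quad\mbox{uniformly in }0\le\lambda\le(L+1)\theta .
\end{equation}

Let $\bP^\theta$ have density $e^{\theta X_t^h-t\psi_h(\theta)}$ with respect to $\bP$, and put
\[
D:=X_t^h-t\Psi'(\theta)\quad\mbox{and}\quad R:=g(w)-g(w-D)-\theta D .
\]
Then $x-X_t^h=w-D$, and Lemma~\ref{Lem.Trunc} and \eqref{eq.Cum} give
\begin{equation}\label{eq.WRep}
\pi_t(x)\sim t\,e^{-I_t(x)}\,\bE^\theta\big[e^R;\,w-D\ge z/2\big].
\end{equation}
We show that the last expectation tends to $1$. By \eqref{eq.Cum} and Taylor's formula for $\Psi$, there is a constant $C$, independent of $L$, such that for large $t$,
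\begin{equation}\label{eq.MGF}
\bE^\theta\big[e^{\lambda D}\big]\le2e^{Cz\lambda^2},\qquad-\theta\le\lambda\le L\theta .
\end{equation}
Chernoff's bound then gives $c>0$ such that $W:=c\min\{D^2/z,\theta|D|\}$ satisfies $\bP^\theta(W>v)\le4e^{-v}$ for $v\ge0$. Since $\gamma\ge1/2$, the quantity $\theta\sqrt z$ is bounded away from zero, so $D/\sqrt z$ is tight under $\bP^\theta$. Fix a small $\varepsilon\in(0,1/4)$ and consider three ranges.

On $\{|D|\le\varepsilon z\}$ we have $w-D\ge z/2$ and $|R|\le Cz^{\gamma-2}D^2$. Hence $R\to0$ in $\bP^\theta$-probability. If $\varepsilon$ is small enough, then also $|R|\le W/4$ there for large $t$. As $\bE^\theta[e^{W/2}]$ is bounded, this range contributes $1+o(1)$.

On $\{D>\varepsilon z,\ w-D\ge z/2\}$ we have $R\le g(w)=O(z^\gamma)$. By \eqref{eq.MGF}, $\bP^\theta(D>\varepsilon z)\le2\exp\{CL^2z\theta^2-L\varepsilon z\theta\}$. Since $z\theta\sim a\gamma z^\gamma$ and $z\theta^2=o(z^\gamma)$, this range contributes $o(1)$ once $L$ is large.

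On $\{D<-\varepsilon z\}$ we have $R\le-\theta D-c'z^\gamma$ for some $c'>0$. By \eqref{eq.MGF} with $\lambda=-\theta$, this range contributes at most $2\exp\{Cz\theta^2-c'z^\gamma\}=o(1)$.

So \eqref{eq.WRep} gives $\pi_t(x)\sim te^{-I_t(x)}$ uniformly in $x\ge0$. By Lemma~\ref{Lem.Ratio}(iii), also $\pi_t(x)\sim te^{-I_t(u)}$ uniformly in $u\in[x,x+1]$. The corollary follows from \eqref{eq.Local} and additivity over windows.
\end{proof}

\end{document}
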